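\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\SL}{\mathfrak{sl}}
\newcommand{\pot}{\partial w}
\DeclareMathOperator{\wt}{wt}

\title[The Upsilon-like $\SL_n$ invariants via one idempotent]{The Upsilon-like $\SL_n$ concordance invariants via one idempotent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Khovanov-Rozansky cohomology, Knot concordance, Slice genus}
\subjclass[2020]{57K18, 57K10}

\begin{abstract}
Lewark and Lobb used $\SL_n$ knot cohomology to attach to a knot $K$ piecewise linear maps $\gimel_n(K):[0,1]\to\R$. We give a short proof of their theorem that these maps are smooth concordance invariants and bound the slice genus. The proof rests on one idempotent, and needs neither the decomposition theorem for deformed cohomology nor a normal form for cobordisms.

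We also obtain their three theorems on connected sums from a single, sharper inequality. In particular, $\gimel_n$ is additive on $[0,1/3]$ and superadditive everywhere.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Where the proof comes from}
Let $D$ be an oriented knot diagram with a basepoint, and let $n\geq 2$. The Khovanov-Rozansky complex $C(D)$ with potential $\pot=x^n-x^{n-1}$ is filtered both by quantum degree and by powers of $x$, and it contains a distinguished cocycle $\psi(D)$. In analogy with the invariant $\Upsilon$ of knot Floer homology \cite{OSS}, Lewark and Lobb \cite{LL19} interpolate between the two filtrations and record the filtration level of $[\psi(D)]$. This gives a map
\[ \gimel_n(D):[0,1]\longrightarrow\R. \]
Their main theorem is that $\gimel_n(D)$ depends only on the smooth concordance class of the knot. The difficulty lies in showing that a connected cobordism carries $[\psi]$ to a non-zero multiple of $[\psi]$.

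We do this using the idempotent $e=x^{n-1}$. Multiplying by $e$ on every edge of a link diagram projects the whole \emph{cochain complex} onto the line spanned by $\psi$. On cohomology, one copy of $e$ may be duplicated and moved about a connected cobordism until there is a copy on every edge of every frame. The cobordism map is then a composite of maps between lines, each of which is visibly non-zero.

\subsection{A few words about earlier work}
The proof in \cite[Section 4]{LL19} has four steps. The $1$-eigenspace of $x$ on the cohomology of a knot is shown to be a line by appeal to a theorem of Wedrich on colored tangles \cite{Wed}, a variant of the Rose-Wedrich decomposition theorem \cite{RW}. An auxiliary cobordism to an unlink shows that $[\psi]\neq0$. A given cobordism is put into a normal form due to Lobb \cite{Lobb}. Finally, $[\psi]$ is followed through the stages of that normal form. The present proof uses none of these steps.

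Another route is offered by Morrison, Walker and Wedrich \cite[Theorem C]{MWW}, who make the Rose-Wedrich decomposition natural for cobordisms. Their result is far more general than what we need, and relies on the functoriality of the foam construction \cite{ETW}.

The tools that we use are older. Idempotents on edges, and the vanishing of a thick edge whose thin edges all carry the same simple root, are due to Gornik \cite{Gor} for the potential $x^n-1$. See \cite{Lobb,Wu} for separable potentials, \cite{RW} for arbitrary ones, and \cite{BM} for the same idea in Lee's theory. Sliding a variable through a crossing is standard \cite{Ras15}. Labelling a whole surface by one root goes back to Rasmussen \cite{Ras10}, and is phrased with idempotents in \cite{ETW,MWW}. Our point is that one idempotent suffices, and that its complement, which contains the multiple root, need never be examined.

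\subsection{Main results}
We begin with the main theorem of Lewark and Lobb, in its strongest form. Numbers refer to the arXiv version of \cite{LL19}.

\begin{theorem}[{\cite[Theorems 1.3 and 1.7, Proposition 1.8]{LL19}}]\label{thm:main}
Let $D$ and $D'$ be basepointed diagrams of knots that are joined by a smooth connected oriented cobordism of genus $g$ in $S^3\times[0,1]$. Then for all $n\geq2$ and $t\in[0,1]$,
\[ |\gimel_n(D)(t)-\gimel_n(D')(t)|\leq tg. \]
In particular, $\gimel_n(K):=\gimel_n(D)$ depends only on the smooth concordance class of the knot $K$ represented by $D$, and $|\gimel_n(K)(t)|\leq t\,g_*(K)$, where $g_*$ is the smooth slice genus.
\end{theorem}

Next we turn to connected sums, where a shorter argument gives more than was proved in \cite{LL19}.

\begin{proposition}\label{prop:linear}
For every knot $K$, the map $\gimel_n(K)$ is linear on $[0,1/3]$.
\end{proposition}

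\begin{theorem}\label{thm:sum}
For all knots $K_1$, $K_2$ and all $t\in[0,1]$,
\[ 0\leq\gimel_n(K_1\#K_2)(t)-\gimel_n(K_1)(t)-\gimel_n(K_2)(t)\leq\max\Big\{0,\frac{3t-1}{2}\Big\}. \]
\end{theorem}

This contains the quasi-homomorphism property \cite[Theorem 1.4]{LL19}, which bounds the absolute value of the middle term by $2t$. It also contains superadditivity at $t=1$ \cite[Theorem 1.6]{LL19}. Their third theorem on connected sums is a consequence.

\begin{corollary}[{\cite[Theorem 1.5]{LL19}}]\label{cor:slicetorus}
The slope $\nu(K)=\gimel_n(K)'(0)$ is a slice-torus invariant. That is, $\nu$ is a concordance homomorphism with $|\nu(K)|\leq g_*(K)$ and $\nu(T(p,q))=-(p-1)(q-1)/2$ for positive torus knots.
\end{corollary}

\subsection{Discussion}
We take from the literature only the construction of the complex and of its maps for elementary moves. The properties used are listed in Section~\ref{sec:defs}. We do not need cobordism maps to be independent of the movie, nor any formula for a Reidemeister map.

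The computations of $\gimel_n$ in \cite{LL19}, for $n=2$ and for particular knots, are not revisited here. Neither is the equivariant invariant $S_n$ defined there, although Proposition~\ref{prop:movie} supplies the non-vanishing on which its concordance invariance depends.

\section{Definitions and conventions}\label{sec:defs}

Fix $n\geq2$ and an antiderivative $w$ of $\pot=x^n-x^{n-1}$. (Some sources multiply $w$ by $n+1$, which affects nothing below.) Put
\[ A=\CC[x]/\pot,\qquad e=x^{n-1}\in A,\qquad \delta(x,y)=\frac{\pot(x)-\pot(y)}{x-y}. \]
The polynomial $\delta$ has total degree $n-1$, and
\[ xe=e,\qquad e^2=e,\qquad eA=\CC e,\qquad \delta(1,y)=y^{n-1}. \]

Link diagrams are oriented and drawn on $S^2$. We write $C(D)$ for the Khovanov-Rozansky complex with potential $\pot$, and $H(D)$ for its cohomology. The complex is finite-dimensional and has an increasing quantum filtration $\F$, for which the variables have degree $2$. A map has \emph{degree $s$} if it sends each $\F^j$ into $\F^{j+s}$. The following properties belong to the construction, which is due to Khovanov and Rozansky \cite{KR} and was extended to arbitrary potentials by Wu \cite[Sections 2 and 4]{Wu}.

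\begin{enumerate}[label=(K\arabic*),leftmargin=*,itemsep=3pt]
\item\label{K1} \emph{Resolutions.} We have $C(D)=\bigoplus_\Gamma V(\Gamma)$, where $\Gamma$ runs over the ways of replacing each crossing by its oriented smoothing or by a thick edge. Each edge $p$ of $D$ has a variable $x_p$ (a crossingless circle counts as an edge). These variables act on each $V(\Gamma)$, commute with one another and with the differential, and satisfy $\pot(x_p)=0$.

If the oriented resolution $O(D)$ has $r$ circles, then $V(O(D))=A^{\otimes r}$, with $x_p$ acting on the factor of the circle through $p$. This summand lies in cohomological degree $0$, and its quantum filtration is shifted by $(1-n)(r+\operatorname{writhe}D)$.

\item\label{K2} \emph{Relations.} At a crossing, let the two strands run from $x_3$ to $x_1$ and from $x_4$ to $x_2$. The space $V(\Gamma)$ is the cohomology of a Koszul matrix factorization, and so is annihilated by the entries of that factorization. At a smoothing these include $x_1-x_4$ and $x_2-x_3$. At a thick edge they include $x_1+x_2-x_3-x_4$ and the polynomial
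\[ v=\frac{W(x_3+x_4,\,x_1x_2)-W(x_3+x_4,\,x_3x_4)}{x_1x_2-x_3x_4}, \]
where $W$ is defined by $W(x+y,xy)=w(x)+w(y)$.

\item\label{K3} \emph{Crossings.} The two complexes obtained by resolving a given crossing are related by cochain maps $\chi_0$ and $\chi_1$, one in each direction, whose composite in either order is $x_1-x_3$. Up to a shift, $C(D)$ is the cone of one of these maps.

\item\label{K4} \emph{Moves.} A Reidemeister move, birth, death or saddle performed in a disc induces a cochain map that commutes with the variable at each point outside the disc. Reidemeister maps have degree $0$ and are isomorphisms on cohomology. Births and deaths have degree $1-n$, and saddles have degree $n-1$.

Births, deaths and saddles act on each resolution separately. On a resolution consisting of circles they are given, up to non-zero scalars, by the Frobenius structure of $A$. This consists of the unit, the trace $\varepsilon$ that takes the coefficient of $x^{n-1}$, the product, and the coproduct $\Delta(a)=\delta(x,y)(a\otimes1)$, where $x$ and $y$ act on the first and second factor.
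\end{enumerate}

One more standard property is needed for connected sums, but not for Theorem~\ref{thm:main}. Cut a knot diagram open at its basepoint. The MOY decompositions identify each resolution with a sum of shifted copies of a single arc \cite[Section 2.1]{LL16}, and the endomorphism ring of an arc is $A$. Stacking two such tangles tensors their complexes, and two stacked arcs form one arc. In terms of bases, this reads as follows.

\begin{enumerate}[label=(K\arabic*),leftmargin=*,start=5]
\item\label{K5} \emph{Bases.} Let $x$ act at the basepoint of a knot diagram $D$. Each $C^i(D)$ has an $A$-basis whose elements $b$ carry integers $q(b)$, such that $\F^j$ is spanned by the \emph{monomials} $x^mb$ with $0\leq m\leq n-1$ and $q(b)+2m+1-n\leq j$. Moreover $C(D_1\#D_2)\cong C(D_1)\otimes_AC(D_2)$, and the products $b_1\otimes_Ab_2$ form such a basis, with $q(b_1\otimes_Ab_2)=q(b_1)+q(b_2)$.
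\end{enumerate}

For any link diagram $D$, Gornik's element is
\[ \psi(D)=e\otimes\dots\otimes e\in V(O(D)). \]
Lemma~\ref{lem:line} will show that it is a cocycle and not a coboundary.

\begin{definition}[{\cite[Section 2]{LL19}}]
Let $D$ be a knot diagram, with $x$ acting at its basepoint. For $t\in[0,1]$ and $\ell\in\R$, put
\[ \GG_t^\ell C(D)=\sum_{\substack{tj-(1-t)k\leq\ell\\ 0\leq k\leq n-1}}\F^jC(D)\cap x^kC(D). \]
Let $\gamma(D)(t)$ be the least $\ell$ for which $\GG_t^\ell C(D)$ contains a representative of $[\psi(D)]$, and set
\[ \gimel_n(D)(t)=\frac{\gamma(D)(t)-(n-1)(2t-1)}{2(n-1)}. \]
\end{definition}

Only finitely many pairs $(j,k)$ matter. Hence $\gamma(D)$ is a finite minimum of finite maxima of the functions $tj-(1-t)k$, and $\gimel_n(D)$ is continuous and piecewise linear.

\section{A first example}\label{sec:example}

Let $D$ be a positive knot diagram with $c$ crossings and $r$ Seifert circles. Then $C^{-1}(D)=0$ and $C^0(D)=A^{\otimes r}$, so that $\psi(D)$ is the only representative of its class. Each step of either filtration on $A^{\otimes r}$ is spanned by monomials in the $r$ variables, and $\psi(D)$ is such a monomial, with $j=(n-1)(r-c)$ and $k=n-1$. Therefore
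\[ \gimel_n(D)(t)=\frac{r-c-1}{2}\,t. \]
This vanishes for the crossingless unknot. For the usual diagram of $T(p,q)$ we have $r=p$ and $c=(p-1)q$, so the slope is $-(p-1)(q-1)/2$.

\section{Proofs}\label{sec:proofs}

For a link diagram $D$, consider the product over all edges
\[ E=\prod_p x_p^{n-1}\colon C(D)\longrightarrow C(D). \]
By \ref{K1}, this is an idempotent cochain map, and every variable acts as $1$ on its image.

\begin{lemma}\label{lem:line}
The image of $E$ is $\CC\psi(D)$. Hence $\psi(D)$ is a cocycle, its class is non-zero, and $EH(D)=\CC[\psi(D)]$.
\end{lemma}

\begin{proof}
Applying $\partial_y-\partial_x$ to $W(x+y,xy)=w(x)+w(y)$ gives
\[ (\partial_2W)(x+y,xy)=-\delta(x,y), \]
where $\partial_2$ is the derivative in the second argument. So if $\Gamma$ has a thick edge, then $v$ acts on $EV(\Gamma)$ as the scalar
\[ v(1,1,1,1)=(\partial_2W)(2,1)=-\delta(1,1)=-1. \]
It also acts as $0$ by \ref{K2}, whence $EV(\Gamma)=0$. On the remaining summand $A^{\otimes r}$, the image of $E$ is $(eA)^{\otimes r}=\CC\psi(D)$. Thus $\CC\psi(D)$ is a direct summand of the complex, and the rest follows.
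\end{proof}

\begin{lemma}\label{lem:slide}
The action of $x_p$ on $H(D)$ depends only on the link component containing $p$.
\end{lemma}

\begin{proof}
At a crossing, $C(D)$ is the cone of one of $\chi_0$, $\chi_1$, and by \ref{K3} the other is a null-homotopy of $x_1-x_3$. By \ref{K2} we have $x_4-x_2=x_1-x_3$ on every resolution, which deals with the second strand.
\end{proof}

Each component $c$ therefore gives an idempotent $e_c$ on $H(D)$, namely $x_p^{n-1}$ for any edge $p$ of $c$, and $E=\prod_ce_c$ on $H(D)$. In particular, for a knot diagram,
\begin{equation}\label{eq:line}
eH(D)=\CC[\psi(D)].
\end{equation}

By a \emph{movie} we mean a sequence of diagrams related by the moves of \ref{K4}, in any order.

\begin{proposition}\label{prop:movie}
Let $D_0,\dots,D_N$ be a movie that traces out a connected surface, with $D_0$ and $D_N$ knot diagrams. The induced map $f:H(D_0)\to H(D_N)$ sends $[\psi(D_0)]$ to a non-zero multiple of $[\psi(D_N)]$.
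\end{proposition}

\begin{proof}
Write $f=f_N\cdots f_1$ with $f_i:H(D_{i-1})\to H(D_i)$. Form a graph with one vertex for each link component of each frame. Join a component $c$ of $D_{i-1}$ to a component $c'$ of $D_i$ if they share a point outside the disc of the move. This graph is connected because the surface is. For adjacent vertices, \ref{K4} gives
\[ f_ie_c=e_{c'}f_i. \]

For a set $S$ of vertices, let $f_S$ be the composite $f_N\cdots f_1$ with $e_c$ inserted at the appropriate frame for each $c\in S$. Adjoining to $S$ a neighbor of one of its elements does not change $f_S$, since the new idempotent passes through $f_i$ and is absorbed by the old one. Starting from the single vertex of $D_0$, we may thus adjoin all vertices, and so
\[ fe=E\,f_N\,E\cdots E\,f_1\,E. \]
As $e$ and $E$ fix $\psi(D_0)$, it remains to see that each $Ef_i$ sends $[\psi(D_{i-1})]$ to a non-zero multiple of $[\psi(D_i)]$.

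For a Reidemeister move, every component has a point outside the disc. So $f_i$ is an isomorphism commuting with $E$, and Lemma~\ref{lem:line} applies. For a birth, a death, a merging saddle and a splitting saddle we compute on the oriented resolution, where respectively
\[ e\cdot1=e,\qquad\varepsilon(e)=1,\qquad e\cdot e=e,\qquad\Delta(e)=\delta(1,y)(e\otimes1)=e\otimes e.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We keep the basepoint out of the way by the usual device of placing it at infinity (cf.\ \cite{Kho}). Cut $D$ and $D'$ open to obtain long knots that agree near $\infty\in S^3$, and choose an arc in the cobordism $\Sigma$ joining their points at infinity. Homotopic arcs in a $4$-manifold are isotopic, so we may assume that this arc is $\{\infty\}\times[0,1]$. Its normal direction within $\Sigma$ describes a loop in $S^2$, which contracts, so we may further assume that $\Sigma$ is a product near the arc. A generic projection now presents $\Sigma$ by a movie from $D$ to $D'$ whose moves avoid the basepoint.

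By \ref{K4}, the induced cochain map $f:C(D)\to C(D')$ commutes with $x$ and has degree $s=-(n-1)\chi(\Sigma)=2(n-1)g$. It therefore sends $\F^j\cap x^kC(D)$ into $\F^{j+s}\cap x^kC(D')$, and hence $\GG_t^\ell$ into $\GG_t^{\ell+ts}$. Proposition~\ref{prop:movie} now gives
\[ \gamma(D')(t)\leq\gamma(D)(t)+2(n-1)tg. \]
Running the movie backwards gives the same inequality with $D$ and $D'$ exchanged. Dividing by $2(n-1)$ proves the stated bound.

The case $g=0$ shows independence of the diagram and the basepoint, as well as concordance invariance. Taking $D'$ to be the crossingless unknot gives the slice genus bound.
\end{proof}

\begin{remark}
Lemmas~\ref{lem:line} and~\ref{lem:slide} and Proposition~\ref{prop:movie} hold for any monic potential with a simple root $\alpha$. Put $\kappa=\delta(\alpha,\alpha)\neq0$ and replace $x^{n-1}$ throughout by the idempotent $e=\delta(\alpha,x)/\kappa$. The proofs are the same, with $v(\alpha,\alpha,\alpha,\alpha)=-\kappa$, $\varepsilon(e)=1/\kappa$ and $\Delta(e)=\kappa\,e\otimes e$.
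\end{remark}

We now turn to connected sums. As in Livingston's account of $\Upsilon$ \cite{Liv}, we work in a basis adapted to both filtrations. Fix $t$, put $\lambda=3t-1$, and give the monomials of \ref{K5} the \emph{weights}
\[ \wt(x^mb)=t\,q(b)-\lambda(n-1-m). \]
The weight of a cochain is the largest weight of a monomial occurring in it. The weight of a cohomology class is the least weight of a representative.

\begin{lemma}\label{lem:weight}
We have $2(n-1)\,\gimel_n(D)(t)=\wt[\psi(D)]$.
\end{lemma}

\begin{proof}
The subspace $x^kC(D)$ is spanned by the monomials $x^mb$ with $m\geq k$. So $\GG_t^\ell C(D)$ is spanned by those with
\[ t\big(q(b)+2m+1-n\big)-(1-t)m\leq\ell, \]
and the left-hand side equals $\wt(x^mb)+(n-1)(2t-1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Multiplication by $e$ fixes $[\psi]$ and sends $x^mb$ to $x^{n-1}b$. If $t\leq1/3$, then $\lambda\leq0$, so this does not raise weights. The least weight of a representative of $[\psi]$ is therefore attained in $eC(D)$. There the monomials have weights $t\,q(b)$, so this least weight is a constant multiple of $t$.
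\end{proof}

The next proof compares a connected sum with a disjoint union, as do \cite{Ras10,LL19}. The weights let us do so for all $t\geq1/3$ at once.

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
By Proposition~\ref{prop:linear}, the case $t<1/3$ follows from the case $t=1/3$. So assume $\lambda\geq0$. Multiplication by $x$ then raises weights by at most $\lambda$.

Let $D_i$ be a diagram of $K_i$, and write $C_i=C(D_i)$, $\psi_i=\psi(D_i)$ and $\psi=\psi(D_1\#D_2)$. On $C_1\otimes_\CC C_2$, let $x$ and $y$ act on the first and second factor, and give a tensor product of monomials the sum of their weights. We first check that
\begin{equation}\label{eq:kunneth}
\wt[\psi_1\otimes\psi_2]=\wt[\psi_1]+\wt[\psi_2].
\end{equation}
The inequality $\leq$ is clear. By the definition of $\wt[\psi_i]$, there is a linear functional $\varphi_i$ on $C_i$ with $\varphi_i(\psi_i)=1$ that kills all coboundaries and all monomials of weight less than $\wt[\psi_i]$. Then $\varphi_1\otimes\varphi_2$ equals $1$ on every representative of $[\psi_1\otimes\psi_2]$, and kills every cochain of weight less than $\wt[\psi_1]+\wt[\psi_2]$. So this class is non-zero and \eqref{eq:kunneth} holds.

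Now consider the cochain maps
\[ C_1\otimes_\CC C_2\xrightarrow{\ \mu\ }C_1\otimes_AC_2\xrightarrow{\ \sigma\ }C_1\otimes_\CC C_2, \]
where $\mu$ is the quotient map and $\sigma(c_1\otimes_Ac_2)=\delta(x,y)(c_1\otimes c_2)$. The latter is well defined because $(x-y)\delta(x,y)$ acts as zero. By \ref{K5}, the middle complex is $C(D_1\#D_2)$, and for $0\leq m\leq n-1$ we have
\[ \wt(x^mb_1\otimes_Ab_2)=\wt(x^mb_1\otimes b_2)+\lambda(n-1). \]
Since $\delta$ has total degree $n-1$, it follows that $\sigma$ does not raise weights. Since $\mu(x^mb_1\otimes x^kb_2)=x^k(x^mb_1\otimes_Ab_2)$, it also follows that $\mu$ raises weights by at most $\lambda(n-1)$.

Finally, $\sigma\mu(\psi_1\otimes\psi_2)=\delta(1,1)\,\psi_1\otimes\psi_2=\psi_1\otimes\psi_2$. So the class $\mu[\psi_1\otimes\psi_2]$ is non-zero. It is fixed by $e$, and is thus a non-zero multiple of $[\psi]$ by \eqref{eq:line}. Hence
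\[ \wt[\psi_1\otimes\psi_2]\leq\wt[\psi]\leq\wt[\psi_1\otimes\psi_2]+\lambda(n-1). \]
By \eqref{eq:kunneth} and Lemma~\ref{lem:weight}, this is the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:slicetorus}]
Proposition~\ref{prop:linear} gives $\nu(K)=3\,\gimel_n(K)(1/3)$. This is additive by Theorem~\ref{thm:sum}. By Theorem~\ref{thm:main}, it is a concordance invariant with $|\nu|\leq g_*$. Its values on torus knots were found in Section~\ref{sec:example}.
\end{proof}

\section{A second example}

We end by comparing Proposition~\ref{prop:linear} and Theorem~\ref{thm:sum} with a computer-assisted calculation of Lewark and Lobb, on which none of our proofs depend. For the sum of pretzel knots $K=P(7,-5,4)\#P(-9,7,-6)$ and its concordance inverse $-K$, they report in \cite[Section 6]{LL19} that
\[ \gimel_3(K)(t)=-\max\Big\{0,\frac{3t-1}{4}\Big\},\qquad\gimel_3(-K)(t)=0. \]
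Thus $\gimel_3(K)$ has a breakpoint at exactly $t=1/3$. Since $K\#-K$ is slice, additivity fails for this pair at every $t>1/3$. So for $n=3$, the interval $[0,1/3]$ cannot be enlarged, either for linearity or for additivity.

\begin{thebibliography}{MWW24}

\bibitem[BM06]{BM} D.~Bar-Natan and S.~Morrison, \emph{The Karoubi envelope and Lee's degeneration of Khovanov homology}, Algebr. Geom. Topol. \textbf{6} (2006), 1459--1469.

\bibitem[ETW18]{ETW} M.~Ehrig, D.~Tubbenhauer and P.~Wedrich, \emph{Functoriality of colored link homologies}, Proc. Lond. Math. Soc. \textbf{117} (2018), 996--1040.

\bibitem[Gor04]{Gor} B.~Gornik, \emph{Note on Khovanov link cohomology}, arXiv:math/0402266.

\bibitem[Kho03]{Kho} M.~Khovanov, \emph{Patterns in knot cohomology, I}, Experiment. Math. \textbf{12} (2003), 365--374.

\bibitem[KR08]{KR} M.~Khovanov and L.~Rozansky, \emph{Matrix factorizations and link homology}, Fund. Math. \textbf{199} (2008), 1--91.

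\bibitem[LL16]{LL16} L.~Lewark and A.~Lobb, \emph{New quantum obstructions to sliceness}, Proc. Lond. Math. Soc. \textbf{112} (2016), 81--114.

\bibitem[LL19]{LL19} L.~Lewark and A.~Lobb, \emph{Upsilon-like concordance invariants from $\SL_n$ knot cohomology}, Geom. Topol. \textbf{23} (2019), 745--780, arXiv:1707.00891.

\bibitem[Liv17]{Liv} C.~Livingston, \emph{Notes on the knot concordance invariant Upsilon}, Algebr. Geom. Topol. \textbf{17} (2017), 111--130.

\bibitem[Lob09]{Lobb} A.~Lobb, \emph{A slice genus lower bound from $sl(n)$ Khovanov-Rozansky homology}, Adv. Math. \textbf{222} (2009), 1220--1276.

\bibitem[MWW24]{MWW} K.~Morrison, K.~Walker and P.~Wedrich, \emph{Invariants of surfaces in smooth $4$-manifolds from link homology}, arXiv:2401.06600.

\bibitem[OSS17]{OSS} P.~Ozsv\'ath, A.~Stipsicz and Z.~Szab\'o, \emph{Concordance homomorphisms from knot Floer homology}, Adv. Math. \textbf{315} (2017), 366--426.

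\bibitem[Ras10]{Ras10} J.~Rasmussen, \emph{Khovanov homology and the slice genus}, Invent. Math. \textbf{182} (2010), 419--447.

\bibitem[Ras15]{Ras15} J.~Rasmussen, \emph{Some differentials on Khovanov-Rozansky homology}, Geom. Topol. \textbf{19} (2015), 3031--3104.

\bibitem[RW16]{RW} D.~E.~V.~Rose and P.~Wedrich, \emph{Deformations of colored $\SL_N$ link homologies via foams}, Geom. Topol. \textbf{20} (2016), 3431--3517.

\bibitem[Wed19]{Wed} P.~Wedrich, \emph{Exponential growth of colored HOMFLY-PT homology}, Adv. Math. \textbf{353} (2019), 471--525.

\bibitem[Wu09]{Wu} H.~Wu, \emph{On the quantum filtration of the Khovanov-Rozansky cohomology}, Adv. Math. \textbf{221} (2009), 54--139.

\end{thebibliography}
\end{document}
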